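\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\Ai}{\mathrm{Ai}}
\renewcommand{\i}{\mathbf{i}}
\renewcommand{\Re}{\mathfrak{Re}}
\renewcommand{\epsilon}{\varepsilon}

\title{A short proof of Tracy-Widom asymptotics for the river delta model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barraquand and Rychnovsky proved that, at a fixed time, the border of the cluster in Bernoulli-exponential first passage percolation has GUE Tracy-Widom fluctuations of order $n^{4/9}$ at distance $n$. We give a short proof which starts from the definition of the model. The memoryless property yields a Toeplitz determinant for the law of the border. Its asymptotics reduce to two integrals over circles, and on each circle a convexity argument turns one Taylor expansion into a global bound.
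\end{abstract}

\maketitle

\section{Model and results}

\subsection{Introduction}

Bernoulli-exponential first passage percolation (FPP) is an exactly solvable model in the Kardar-Parisi-Zhang class. Its cluster starts as a single directed random walk and acquires new branches as time passes, much like a river delta. Barraquand and Rychnovsky \cite{BR} found that Tracy-Widom fluctuations are already present at any fixed positive time, provided one looks far enough downstream.

Their proof has two substantial parts. The first is a Fredholm determinant formula imported from \cite{BC}, where it is obtained as a zero temperature limit of a Bethe ansatz solution of the beta random walk in random environment. The second is a steep descent analysis along a contour that is squeezed between two poles. That contour is assembled from level lines and segments, and its pieces need separate estimates on several scales.

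We replace both parts with elementary arguments. Apart from the definitions of the Airy function and the Tracy-Widom distribution, we use only calculus, linear algebra and Cauchy's theorem.

\subsection{Definition of the model}

\begin{definition}[Bernoulli-exponential FPP]
Fix $a,b>0$ and put $p=b/(a+b)$. To each vertex $(i,j)\in\Z_{\geq0}^2$ attach a Bernoulli variable $\zeta_{i,j}$ with mean $p$, and exponential variables $E_{i,j}$ and $E'_{i,j}$ with rates $a$ and $b$, all independent. The edge $(i,j)\to(i,j+1)$ has weight $\omega_{i,j}=\zeta_{i,j}E_{i,j}$, and the edge $(i,j)\to(i+1,j)$ has weight $(1-\zeta_{i,j})E'_{i,j}$. Let $T(n,m)$ be the least total weight of an up-right path from $(0,0)$ to $(n,m)$. The height function is
\[
H_t(n)=\sup\{m\in\Z_{\geq0}: T(n,m)\leq t\}.
\]
\end{definition}

Every vertex has an outgoing edge of weight zero, horizontal if $\zeta_{i,j}=1$ and vertical otherwise. We call it the \emph{free edge}.

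\subsection{History of the model and related results}

The model is due to Barraquand and Corwin \cite{BC}, who proved a Tracy-Widom limit at times proportional to $n$. The fixed time result is from \cite{BR}, which contains the only earlier proof that we know. Vet\H{o} \cite{Veto} treated times of order $n^{-1/2}$, where a one-parameter family of laws appears, and showed that this family tends to the Tracy-Widom law. His result is an iterated limit, so it does not cover a fixed time. His analysis is nevertheless the closest to ours: he also inverts the integration variable, and he meets the same rational exponent as in Lemma \ref{local} below.

Several other ingredients have precedents. Ransford \cite{Ransford} observed that one of the two families of weights can be discarded in such models, and Lemma \ref{recursion} is a version of this fact (see also \cite{RVV} for Bernoulli weights). The determinantal ansatz of Proposition \ref{joint} follows the pattern of Sch\"utz \cite{Schutz}, Warren \cite{Warren} and Johansson \cite{Johansson}. The passage from a Toeplitz determinant to a product of Hankel kernels is in the spirit of the Borodin-Okounkov identity \cite{BO}. Sending each of the two factors to the Airy function is a standard device, used for instance in \cite{BBP}.

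\subsection{Main result}

For $t>0$ set
\begin{equation}\label{constants}
\lambda=\left(\frac{a(a+b)}{2t}\right)^{1/3},\qquad d=\frac{3a(a+b)}{2b\lambda},\qquad \sigma=\left(\frac{3a(a+b)\lambda}{2b^3}\right)^{1/3}.
\end{equation}

\begin{theorem}[{\cite[Theorem 1.4]{BR}}]\label{main}
For all $a,b,t>0$ and $x\in\R$,
\[
\lim_{n\to\infty}\P\left(\frac{H_t(n)-\frac ab n-dn^{2/3}}{\sigma n^{4/9}}\leq x\right)=F_{\mathrm{GUE}}(x).
\]
\end{theorem}

Here $F_{\mathrm{GUE}}$ is the GUE Tracy-Widom distribution function \cite{TW}, given by
\begin{equation}\label{FGUE}
F_{\mathrm{GUE}}(x)=\sum_{N=0}^\infty\frac{(-1)^N}{N!}\int_{\R_+^N}\det\big[\K_{\Ai}(x+s_i,x+s_j)\big]_{i,j=1}^N\,ds_1\cdots ds_N,
\end{equation}
where
\[
\K_{\Ai}(s,s')=\int_0^\infty\Ai(s+v)\Ai(s'+v)\,dv,\qquad \Ai(s)=\frac1{2\pi\i}\int_{1+\i\R}e^{z^3/3-sz}\,dz.
\]

\subsection{Outline of the proof}

We work with the following form of the law of $H_t(n)$.

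\begin{theorem}\label{exact}
Let $n,m\geq0$ be integers and $t>0$. Let $\mathcal C_+$ be a clockwise circle centered at $1$ and $\mathcal C_-$ a counterclockwise circle centered at $0$, both of radius less than $1$. Define
\[
G(\xi)=\frac{\xi^n(1-p\xi)^m}{1-\xi}\exp\left(\frac{at\xi}{1-\xi}\right),
\]
and for integers $j\geq 0$,
\[
A(j)=\frac1{2\pi\i}\oint_{\mathcal C_+}\frac{G(\xi)}{\xi^{j}}\frac{d\xi}{\xi},\qquad
B(j)=\frac1{2\pi\i}\oint_{\mathcal C_-}\frac{\xi^{j}}{G(\xi)}\frac{d\xi}{\xi}.
\]
Then $B(j)=0$ for $j>n$, and
\[
\P(H_t(n)<m)=\det(I-\K)_{\{0,\dots,n\}},\qquad\text{where}\qquad \K(j,k)=\sum_{l\geq0}B(j+l)A(l+k).
\]
\end{theorem}

This is a variant of \cite[Theorem 1.18]{BC}: under the substitution $\xi=u/(a+u)$, the function $e^{tu}/g(u)$ appearing there becomes a constant multiple of $\xi G(\xi)$. We do not rely on that result, and prove Theorem \ref{exact} directly in Section \ref{sec:exact}.

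Section \ref{sec:asymptotics} deduces Theorem \ref{main}. We expand $G$ near a point $\xi_0$ close to $1$, and let the two circles pass just to the right and just to the left of $\xi_0$. On each circle, $\log|G|$ is concave or convex in a suitable coordinate. The decay seen near $\xi_0$ therefore propagates around the whole circle, and dominated convergence applies with no localization step.

\subsection{Notation and conventions}

The letter $C$ denotes a constant that may depend on $a,b,t,x$ and may change from line to line. The same dependence is allowed in $O(\cdot)$. We write $E$ for an exponential variable of rate $a$, and $\omega$ for a variable equal to $E$ with probability $p$ and to $0$ otherwise. Thus the vertical weights $\omega_{i,j}$ are independent copies of $\omega$.

\section{Asymptotics}\label{sec:asymptotics}

\subsection{Setup}

Throughout this section $n$ is large and
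\[
m=\left\lfloor \tfrac ab n+dn^{2/3}+\sigma xn^{4/9}\right\rfloor+1,
\]
so the probability in Theorem \ref{main} equals $\P(H_t(n)<m)$. Put
\[
\theta=\lambda n^{1/3},\qquad \epsilon=(3t\theta)^{-1/3},\qquad \xi_0=1-\frac a\theta,\qquad \delta=\frac{a\epsilon}{\theta}.
\]
Then $\theta\to\infty$, $\epsilon\to0$, $\xi_0\to1$ and $\delta\to0$. The definitions \eqref{constants} become
\begin{equation}\label{relations}
a(a+b)n=2t\theta^3,\qquad bdn^{2/3}=3t\theta^2,\qquad b\sigma n^{4/9}=\theta/\epsilon.
\end{equation}

\begin{lemma}\label{local}
Uniformly for $z$ in compact subsets of $\C$,
\[
\frac{G(\xi_0+\delta z)}{G(\xi_0)}\xrightarrow[n\to\infty]{}e^{z^3/3-xz}.
\]
\end{lemma}

\begin{proof}
Write $\xi=1-av/\theta$ with $0<|v|\leq2$. Since $1-p\xi=(1-p)(1+bv/\theta)$, the function $G(\xi)$ is a constant multiple of $v^{-1}e^{\Phi(v)}$, where
\[
\Phi(v)=\frac{t\theta}{v}+n\log\left(1-\frac{av}\theta\right)+m\log\left(1+\frac{bv}\theta\right).
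\]
By \eqref{relations},
\[
mb-na=3t\theta^2+\frac{x\theta}{\epsilon}+O(1),\qquad mb^2+na^2=2t\theta^3+O(\theta^2),\qquad m+n=O(\theta^3).
\]
Expanding the two logarithms to second order gives
\[
\Phi(v)=t\theta\left(\frac1v+3v-v^2\right)+\frac{xv}{\epsilon}+R_n(v)
=3t\theta+\frac{(1-v)^3}{3\epsilon^3v}+\frac{xv}{\epsilon}+R_n(v),
\]
where $R_n$ is holomorphic on $|v|\leq2$ and bounded there uniformly in $n$. The point $\xi_0+\delta z$ corresponds to $v=1-\epsilon z$, so
\[
\frac{G(\xi_0+\delta z)}{G(\xi_0)}=\frac1{1-\epsilon z}\exp\left(\frac{z^3}{3(1-\epsilon z)}-xz+R_n(1-\epsilon z)-R_n(1)\right).
\]
By Cauchy's estimate, $R_n(1-\epsilon z)-R_n(1)=O(\epsilon)$ for bounded $z$.
\end{proof}

\subsection{Steep descent contours}

Let $\mathcal C_\pm$ pass through $\xi_0\pm\delta$. The radii are then $\rho=1-\xi_0-\delta$ for $\mathcal C_+$ and $r=\xi_0-\delta$ for $\mathcal C_-$. We parametrize both circles at speed $\delta$:
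\[
\xi_+(y)=1-\rho e^{-\i\delta y/\rho}\quad(|y|\leq\pi\rho/\delta),\qquad\qquad
\xi_-(y)=re^{\i\delta y/r}\quad(|y|\leq\pi r/\delta).
\]
Because $\delta/\rho=\epsilon/(1-\epsilon)$ and $\delta/r$ tend to $0$, we have, locally uniformly in $y$,
\begin{equation}\label{straight}
\xi_\pm(y)=\xi_0+\delta\big(\pm1+\i y+o(1)\big),\qquad \xi_\pm'(y)=\i\delta\big(1+o(1)\big).
\end{equation}

\begin{lemma}\label{global}
For all large $n$, and on the whole of each circle,
\[
\left|\frac{G(\xi_+(y))}{G(\xi_0)}\right|\leq\frac C{1+y^2},\qquad
\left|\frac{G(\xi_0)}{G(\xi_-(y))}\right|\leq\frac C{1+y^2}.
\]
\end{lemma}

\begin{proof}
Set $h_\pm(y)=\mp\log|G(\xi_\pm(y))/G(\xi_\pm(0))|$. By Lemma \ref{local} and \eqref{straight}, the ratios $G(\xi_\pm(0))/G(\xi_0)$ have nonzero limits, and $h_\pm(y)\to y^2$ locally uniformly. This settles the range $|y|\leq1$ and shows that $h_\pm(1)\geq1/2$ for large $n$. It now suffices to prove
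\begin{equation}\label{goal}
e^{h_\pm(y)}\geq1+2y^2/\pi^2\qquad\text{for }|y|\geq1.
\end{equation}
We use two simple facts. If $\psi$ is convex and $\psi(0)=0$, then $\psi(u)\geq\psi(u_1)u/u_1$ for $u\geq u_1>0$. Also, since $2\phi^2/\pi^2\leq1-\cos\phi\leq\phi^2/2$ for $|\phi|\leq\pi$,
\begin{equation}\label{cos}
\frac{1-\cos(\alpha y)}{1-\cos\alpha}\geq\frac{4y^2}{\pi^2}\qquad\text{for }0<\alpha\leq|\alpha y|\leq\pi.
\end{equation}

\emph{The circle $\mathcal C_+$.} Let $u=u(y)=1-\cos(\delta y/\rho)$. At $\xi=\xi_+(y)$ we have $|1-\xi|=\rho$, and the three quantities
\[
|\xi|^2=(1-\rho)^2+2\rho u,\qquad |1-p\xi|^2=(1-p+p\rho)^2-2p(1-p)\rho u,\qquad \Re\frac{\xi}{1-\xi}=\frac{1-u}\rho-1
\]
are affine in $u$. The first two are positive because $\rho\to0$. By concavity of the logarithm, $h_+$ is a convex function of $u$, and it vanishes at $u=0$. Hence, for $|y|\geq1$,
\[
h_+(y)\geq h_+(1)\frac{u(y)}{u(1)}\geq\frac{2y^2}{\pi^2},
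\]
which gives \eqref{goal}.

\emph{The circle $\mathcal C_-$.} At $\xi=\xi_-(y)$ we have $|\xi|=r$. Writing $w=|1-\xi|^2$,
\[
|1-p\xi|^2=(1-p)(1-pr^2)+pw,\qquad \Re\frac{\xi}{1-\xi}=\frac{1-r^2}{2w}-\frac12 .
\]
So, up to an additive constant,
\[
2h_-=m\log\big((1-p)(1-pr^2)+pw\big)+\frac{at(1-r^2)}{w}-\log w,
\]
and each of the three terms is a convex function of $\log w$. Now $w=(1-r)^2(1+q)$ with
\[
q=q(y)=\frac{2r}{(1-r)^2}\big(1-\cos(\delta y/r)\big).
\]
Thus $h_-$ is a convex function of $\log(1+q)$ that vanishes at $q=0$, and for $|y|\geq1$,
\[
h_-(y)\geq h_-(1)\frac{\log(1+q(y))}{\log(1+q(1))}\geq\frac{\log(1+q(y))}{2q(1)}.
\]
Since $q(1)\leq\delta^2/(r(1-r)^2)\leq\epsilon^2/r\to0$, we may assume $2q(1)\leq1$. Bernoulli's inequality and \eqref{cos} then give
\[
e^{h_-(y)}\geq1+\frac{q(y)}{2q(1)}\geq1+\frac{2y^2}{\pi^2}.\qedhere
\]
\end{proof}

\subsection{Convergence of the kernel}

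Define the rescaled functions
\[
A_n(j)=\frac{\xi_0^{\,j}}{\delta\,G(\xi_0)}A(j),\qquad B_n(j)=\frac{G(\xi_0)}{\delta\,\xi_0^{\,j}}B(j).
\]

\begin{lemma}\label{airy}
For large $n$ and all $j\geq0$, both $|A_n(j)|$ and $|B_n(j)|$ are at most $Ce^{-\delta j/2}$. If $j=j_n$ satisfies $\delta j\to s\in[0,\infty)$, then $A_n(j)$ and $B_n(j)$ converge to $\Ai(x+s)$.
\end{lemma}

\begin{proof}
With the upper signs for $A_n(j)$ and the lower signs for $B_n(j)$, these quantities equal
\[
\frac1{2\pi\i}\int\left(\frac{G(\xi_\pm(y))}{G(\xi_0)}\right)^{\pm1}\left(\frac{\xi_\pm(y)}{\xi_0}\right)^{\mp j}\frac{\xi_\pm'(y)}{\delta\,\xi_\pm(y)}\,dy.
\]
We have $|\xi_+|\geq\xi_0+\delta$ and $|\xi_-|=\xi_0-\delta$. So for large $n$ the second factor has modulus at most $e^{-\delta j/2}$, and the third has modulus at most $2$. By Lemma \ref{global}, the integrand is bounded by $Ce^{-\delta j/2}/(1+y^2)$, which proves the first claim.

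If $\delta j\to s$, then by Lemma \ref{local} and \eqref{straight} the integrand converges pointwise to $\i\,e^{\pm(z^3/3-(x+s)z)}$, where $z=\pm1+\i y$. Dominated convergence gives the limit
\[
\frac1{2\pi\i}\int_{\pm1+\i\R}e^{\pm(z^3/3-(x+s)z)}\,dz=\Ai(x+s),
\]
where for the lower sign we substituted $z\mapsto-z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $s,s'\geq0$ let
\[
\K_n(s,s')=\int_0^\infty B_n\big(\lfloor s/\delta\rfloor+\lfloor v/\delta\rfloor\big)\,A_n\big(\lfloor v/\delta\rfloor+\lfloor s'/\delta\rfloor\big)\,dv.
\]
If $j=\lfloor s/\delta\rfloor$ and $k=\lfloor s'/\delta\rfloor$, then $\K_n(s,s')=\delta^{-1}\xi_0^{k-j}\K(j,k)$, which is zero for $j>n$. The factor $\xi_0^{k-j}$ does not affect principal minors. Expanding the determinant of Theorem \ref{exact} in principal minors therefore gives
\begin{equation}\label{series}
\P(H_t(n)<m)=\sum_{N=0}^\infty\frac{(-1)^N}{N!}\int_{\R_+^N}\det\big[\K_n(s_i,s_j)\big]_{i,j=1}^N\,ds_1\cdots ds_N.
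\end{equation}
By Lemma \ref{airy} and dominated convergence,
\[
\K_n(s,s')\to\K_{\Ai}(x+s,x+s'),\qquad |\K_n(s,s')|\leq Ce^{-(s+s')/2}.
\]
Hadamard's inequality bounds the determinant in \eqref{series} by $C^NN^{N/2}e^{-s_1-\dots-s_N}$, and $\sum_NC^NN^{N/2}/N!<\infty$. By dominated convergence again, \eqref{series} tends to \eqref{FGUE}.
\end{proof}

\begin{remark}
The same proof allows $t=t_n$ to vary, with $\lambda,d,\sigma$ still given by \eqref{constants}, as long as $n^{1/2}t_n\to\infty$ and $n^{-1/7}t_n\to0$. Indeed, we still have $\theta\to\infty$ and $\epsilon\asymp(t^2n)^{-1/9}\to0$. In Lemma \ref{local} the remainder satisfies $R_n=O(t)$ with a constant independent of $t$, so $R_n(1-\epsilon z)-R_n(1)=O(t\epsilon)=O((t^7/n)^{1/9})\to0$. Nothing after that lemma uses that $t$ is fixed.
\end{remark}

\section{Proof of the exact formula}\label{sec:exact}

\subsection{A recursion for passage times}

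Let $X_j(m)=\min_{0\leq i\leq j}T(i,m)$. This is nonincreasing in $j$, and $X_j(0)=0$.

\begin{lemma}\label{recursion}
Almost surely, $H_t(n)<m$ if and only if $X_n(m)>t$. Moreover,
\begin{equation}\label{rec}
X_k(m+1)=\min_{0\leq j\leq k}\big(X_j(m)+\omega_{j,m}\big).
\end{equation}
\end{lemma}

\begin{proof}
A path to $(n,m')$ with $m'\geq m$ visits some $(i,m)$ with $i\leq n$. Conversely, the free edges starting from such a vertex almost surely lead to column $n$, at a height at least $m$. This proves the first claim.

A path to $(i,m+1)$ with $i\leq k$ uses an edge $(j,m)\to(j,m+1)$ with $j\leq k$, so its weight is at least $X_j(m)+\omega_{j,m}$. This gives ``$\geq$'' in \eqref{rec}. For ``$\leq$'', fix $j\leq k$ and choose $i\leq j$ with $T(i,m)=X_j(m)$. From $(i,m)$, follow free edges until the path enters row $m+1$ or reaches $(j,m)$. In the second case, step up. The path arrives in row $m+1$ in a column at most $j$, at an additional cost of at most $\omega_{j,m}$.
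\end{proof}

\subsection{Solving the recursion}

For $m\geq0$, $k\in\Z$ and $s\in\R$, define
\[
f_k^m(s)=\frac1{2\pi\i}\oint\frac{(1-p\xi)^m}{1-\xi}\exp\left(\frac{as\xi}{1-\xi}\right)\frac{d\xi}{\xi^{k+1}},
\]
where the contour is the counterclockwise circle $|\xi|=1/2$ if $s<0$, and $|\xi|=2$ if $s\geq0$. On $s<0$, the function $f_k^m$ is a Taylor coefficient at $\xi=0$, hence a polynomial in $s$. All expectations below are therefore finite.

\begin{lemma}\label{functions}
These functions have the following properties.
\begin{itemize}
\item[(a)] If $s<0$, then $f_0^0(s)=1$ and $f_k^0(s)=0$ for $k<0$. If $s\geq0$, then $f_k^0(s)=0$ for $k\geq0$.
\item[(b)] $\E f_k^m(s-E)=f_k^m(s)-f_{k-1}^m(s)$.
\item[(c)] $\E f_k^m(s-\omega)=f_k^{m+1}(s)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For $s<0$, take the residue at $0$. For $s\geq0$ and $k\geq0$, the integrand is holomorphic in $|\xi|>1$ and is $O(|\xi|^{-2})$ at infinity.

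(b) The difference $g=f_k^m-f_{k-1}^m$ equals
\[
g(s)=\frac1{2\pi\i}\oint(1-p\xi)^m\exp\left(\frac{as\xi}{1-\xi}\right)\frac{d\xi}{\xi^{k+1}}.
\]
At $s=0$ this integrand has no singularity between the two circles, so $g$ is continuous on $\R$. For $s\neq0$, differentiation gives $g'=af_{k-1}^m$, that is, $(e^{as}g)'=ae^{as}f_k^m$. Integrating from $-\infty$, where $e^{as}g(s)\to0$, yields (b).

(c) By (b), the left side is $f_k^m(s)-pf_{k-1}^m(s)$. This is the integral defining $f_k^m(s)$ with one more factor $1-p\xi$.
\end{proof}

Fix $n$. For $\mathbf s=(s_0,\dots,s_n)\in\R^{n+1}$, set $D_m(\mathbf s)=\det\big[f_{k-j}^m(s_j)\big]_{j,k=0}^n$.

\begin{proposition}\label{joint}
If $s_0\geq s_1\geq\dots\geq s_n$, then
\[
\P\big(X_j(m)>s_j\text{ for all }0\leq j\leq n\big)=D_m(\mathbf s).
\]
\end{proposition}

\begin{proof}
We use induction on $m$. For $m=0$ the left side is $\mathbf 1_{s_0<0}$. So is the right side, by Lemma \ref{functions}(a): if $s_0\geq0$ then row $0$ vanishes, and if $s_0<0$ then the matrix is triangular with ones on the diagonal.

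For the induction step we need the identity
\begin{equation}\label{boundary}
\E D_m(\dots,v-E,v,\dots)=D_m(\dots,v,v,\dots),
\end{equation}
in which the displayed arguments are in positions $j$ and $j+1$ and the others are arbitrary. It holds because, by Lemma \ref{functions}(b), averaging over $E$ has the effect of subtracting row $j+1$ from row $j$ in the matrix on the right.

Put $Y_j=s_j-\omega_{j,m}$ and $\hat Y_j=\max(Y_j,\dots,Y_n)$. With all indices in $\{0,\dots,n\}$,
\[
\{X_k(m+1)>s_k\ \forall k\}=\{X_j(m)>Y_j\ \forall j\}=\{X_j(m)>\hat Y_j\ \forall j\}.
\]
The first equality follows from \eqref{rec} and the ordering of $\mathbf s$. The second holds because $X_j(m)$ is nonincreasing in $j$. The vector $(\hat Y_j)$ is ordered, and it is independent of $(X_j(m))$, which by \eqref{rec} depends only on vertical weights in earlier rows. By the induction hypothesis, the event above has probability $\E D_m(\hat Y_0,\dots,\hat Y_n)$.

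We now remove the hats one at a time. We claim that for $0\leq j<n$,
\begin{equation}\label{unhat}
\E D_m(Y_0,\dots,Y_{j-1},\hat Y_j,\hat Y_{j+1},\dots,\hat Y_n)=\E D_m(Y_0,\dots,Y_{j-1},Y_j,\hat Y_{j+1},\dots,\hat Y_n).
\end{equation}
Condition on all $\omega_{i,m}$ with $i\neq j$. This fixes every argument except the one in position $j$, and in particular it fixes $v=\hat Y_{j+1}$. Note that $v\leq s_{j+1}\leq s_j$. Since $\hat Y_j=\max(Y_j,v)$, the two determinants differ only on the event $\{\omega_{j,m}>s_j-v\}$, where $\hat Y_j=v$. As $s_j-v\geq0$, this event excludes the atom of $\omega_{j,m}$ at zero. By the memoryless property, the conditional law of $Y_j$ on this event is that of $v-E$. So \eqref{boundary} gives \eqref{unhat}.

Since $\hat Y_n=Y_n$, the probability equals $\E D_m(Y_0,\dots,Y_n)$. The rows of this matrix are independent, so we may average entry by entry. By Lemma \ref{functions}(c), the result is $D_{m+1}(\mathbf s)$.
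\end{proof}

\subsection{Reformulation of the determinant}

\begin{proof}[Proof of Theorem \ref{exact}]
Take $s_0=\dots=s_n=t$ in Proposition \ref{joint}. By Lemma \ref{recursion} and the monotonicity of $X_j(m)$ in $j$, we obtain the Toeplitz determinant
\[
\P(H_t(n)<m)=\det M,\qquad M=\big[f_{k-j}^m(t)\big]_{j,k=0}^n.
\]
The function $\varphi(\xi)=\xi^{-n}G(\xi)$ is holomorphic and nonzero in the unit disc, with $\varphi(0)=1$. Let $\varphi_k$ be its $k$th Taylor coefficient, with $\varphi_k=0$ for $k<0$. The $k$th Taylor coefficient of $1/\varphi$ is $B(n-k)$ for every $k\leq n$, and in particular $B(j)=0$ for $j>n$. Splitting the circle $|\xi|=2$ into circles around $0$ and $1$, and recalling that $\mathcal C_+$ is clockwise, we find
\[
f_k^m(t)=\frac1{2\pi\i}\oint_{|\xi|=2}\frac{\varphi(\xi)}{\xi^{k+1}}\,d\xi=\varphi_k-A(n+k).
\]
The matrix $U=[\varphi_{k-j}]_{j,k=0}^n$ is upper triangular with determinant $1$. Since $\varphi\cdot(1/\varphi)=1$, its inverse is $[B(n+j-k)]_{j,k=0}^n$. Therefore
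\[
(U^{-1}M)_{jk}=\mathbf 1_{j=k}-\sum_{i=0}^nB(n+j-i)A(n+k-i)=\mathbf 1_{j=k}-\K(j,k),
\]
where we substituted $l=n-i$ and used that $B(j+l)=0$ for $l>n$. Taking determinants finishes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBP}
J.~Baik, G.~Ben Arous, and S.~P\'ech\'e, \emph{Phase transition of the largest eigenvalue for nonnull complex sample covariance matrices}, Ann. Probab. \textbf{33} (2005), 1643--1697.

\bibitem{BC}
G.~Barraquand and I.~Corwin, \emph{Random-walk in Beta-distributed random environment}, Probab. Theory Related Fields \textbf{167} (2017), 1057--1116. Correction: \textbf{183} (2022), 1329--1336.

\bibitem{BR}
G.~Barraquand and M.~Rychnovsky, \emph{Tracy-Widom asymptotics for a river delta model}, arXiv:1807.01824 (2018).

\bibitem{BO}
A.~Borodin and A.~Okounkov, \emph{A Fredholm determinant formula for Toeplitz determinants}, Integral Equations Operator Theory \textbf{37} (2000), 386--396.

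\bibitem{Johansson}
K.~Johansson, \emph{A multi-dimensional Markov chain and the Meixner ensemble}, Ark. Mat. \textbf{48} (2010), 79--95.

\bibitem{Ransford}
J.~Ransford, \emph{Limit shape formulas for a generalized Sepp\"al\"ainen-Johansson model}, arXiv:2401.06759 (2024).

\bibitem{RVV}
J.~Ransford, B.~Vet\H{o}, and B.~Vir\'ag, \emph{The dynamical Sepp\"al\"ainen-Johansson model and the Brownian web landscape}, arXiv:2611.16599 (2026).

\bibitem{Schutz}
G.~M. Sch\"utz, \emph{Exact solution of the master equation for the asymmetric exclusion process}, J. Stat. Phys. \textbf{88} (1997), 427--445.

\bibitem{TW}
C.~A. Tracy and H.~Widom, \emph{Level-spacing distributions and the Airy kernel}, Comm. Math. Phys. \textbf{159} (1994), 151--174.

\bibitem{Veto}
B.~Vet\H{o}, \emph{Fluctuations around the diagonal in Bernoulli-Exponential first passage percolation}, arXiv:2306.09073 (2023).

\bibitem{Warren}
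J.~Warren, \emph{Dyson's Brownian motions, intertwining and interlacing}, Electron. J. Probab. \textbf{12} (2007), 573--590.

\end{thebibliography}

\end{document}
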